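\documentclass{llncs}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage{hyperref}

\newcommand{\K}{\mathbb{K}}
\newcommand{\sem}[1]{\llbracket #1 \rrbracket}
\newcommand{\IHpoly}{\mathsf{IH}^{+}_{\geq}}
\newcommand{\IHpl}{\mathsf{IH}_{PL}}
\newcommand{\pleq}{=_{PL}}
\newcommand{\plleq}{\subseteq_{PL}}
\newcommand{\poi}{\,;\,}
\newcommand{\any}{\mathsf{any}}
\newcommand{\pos}{\mathsf{pos}}
\newcommand{\ngt}{\mathsf{neg}}

\begin{document}

\title{Completeness of Graphical Piecewise-Linear Algebra by Sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Graphical Piecewise-Linear Algebra is a diagrammatic calculus for finite
unions of polyhedra over an ordered field. Boisseau and Piedeleu proved
that one axiom, the totality of the order, turns the complete theory of
polyhedra into a complete theory of their unions.

We give a shorter proof of this theorem. We use totality to compare the
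constraints of a union with one another, where the original proof compares
them with zero. Once the constraints are sorted, one member of the union
absorbs all the others. The argument needs no normal form for unions, no
interior points and no convexity, and it has no degenerate cases.
\keywords{string diagrams \and piecewise-linear \and completeness \and
ordered field}
\end{abstract}

\section{Introduction}

A diagrammatic calculus can replace reasoning about sets of solutions only
if its axioms derive every true statement about those sets. Completeness
theorems of this kind are known for linear relations~\cite{ih}, affine
relations~\cite{gaa} and polyhedral relations~\cite{gpa}. All of these
relations are convex, which excludes components as basic as the ideal
diode. Graphical Piecewise-Linear Algebra (GPLA), introduced by Boisseau
and Piedeleu~\cite{gpla} and also treated in Boisseau's
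thesis~\cite{thesis}, lifts the restriction by allowing finite unions of
diagrams. Its main theorem says that the only new axiom required is
\emph{totality}: every value is non-negative or non-positive.

The difficulty is that a polyhedron can lie in a union without lying in
any one member. For instance, in the plane,
\begin{equation}\label{eq:example}
  \{x+y\geq 0\}\ \subseteq\ \{x\geq 0\}\cup\{y\geq 0\}.
\end{equation}
To derive such an inclusion, we cut the left-hand side into pieces that
each fit into a single member. Totality lets us cut along any hyperplane,
so the question is which hyperplanes to choose.

The proof in~\cite[Sect.~4.3]{gpla}, to which its authors credit a
significant contribution from Reid Barton, cuts along the hyperplanes
$f=0$ for the constraints $f\geq0$ that occur in the problem. But a piece
on which $f\leq 0$ may still satisfy $f\geq 0$ at some or all of its
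points. To control these boundary effects, that proof introduces a
polyhedral normal form with minimal sign conditions and a normal form for
unions over a shared set of hyperplanes. It then shows by convexity that
each nonempty piece has a relative interior point, and reads off from the
signs at this point a member of the union that contains the piece.

In this paper we cut along the hyperplanes $f=g$ instead, for pairs of
constraints $f,g$. In~\eqref{eq:example} this is the single cut $x=y$.
Where $x\geq y$, the condition $y\geq0$ implies $x\geq 0$, so the first
member absorbs the second; on the other side the roles are exchanged. The
general case is the same. On each piece the constraints are sorted, so
each member of the union is governed by its smallest constraint, and the
member whose smallest constraint is largest absorbs the rest. Ties do no
harm, so boundaries need no attention.

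The theorem, and the use of totality to cut a diagram in two, are due to
Boisseau and Piedeleu. Sorting a family of affine functions is also a
familiar device: Ovchinnikov uses it to show that a max--min of affine
functions is piecewise linear~\cite[Theorem~4.1(b)]{ovchinnikov}, and
reasoning by cases on a total order is classical for lattice-ordered
groups (see~\cite{cln} on Lorenzen's work). Our contribution is to observe
that this device replaces all the geometry in the completeness proof for
GPLA. Like~\cite{gpla}, we build on the axiomatisation of single polyhedra
by Bonchi, Di~Giorgio and Soboci\'nski~\cite{gpa}. This is the only result
that we import.

\paragraph{Outline.} Section~\ref{sec:prelim} fixes notation and states
the polyhedral result. Section~\ref{sec:pl} describes GPLA and proves its
completeness (Theorem~\ref{thm:main}) from one lemma.

\section{Preliminaries}\label{sec:prelim}

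Throughout, $\K$ is an arbitrary ordered field.

\subsection{Diagrams and Relations}

A \emph{diagram} $d\colon n\to m$ is an arrow of the free prop on the
generators listed below. In other words, it is a term built from
generators, identities $id_n$ and symmetries by sequential composition
$\poi$ and parallel composition $\oplus$, modulo the laws of strict
symmetric monoidal categories. It denotes a relation
$\sem{d}\subseteq\K^n\times\K^m=\K^{n+m}$. Here $\poi$ is interpreted as
composition of relations, $\oplus$ as their cartesian product, and the
generators as follows, where $\bullet$ is the unique point of $\K^0$:
\[
\begin{array}{l@{\quad}l@{\qquad}l@{\quad}l}
\mathsf{copy}\colon 1\to2 & \{(x,(x,x))\mid x\in\K\} &
\any\colon 0\to1 & \{(\bullet,x)\mid x\in\K\}\\[2pt]
\mathsf{add}\colon 2\to1 & \{((x,y),x+y)\mid x,y\in\K\} &
\mathsf{zero}\colon 0\to1 & \{(\bullet,0)\}\\[2pt]
\mathsf{geq}\colon 1\to1 & \{(x,y)\mid x\geq y\} &
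\mathsf{one}\colon 0\to1 & \{(\bullet,1)\}\\[2pt]
\mathsf{scale}_r\colon 1\to1 & \{(x,rx)\mid x\in\K\}\quad(r\in\K). & &
\end{array}
\]
The four generators in the first two rows also come with mirror images,
which denote the opposite relations. Bending the two wires of
$\mathsf{geq}$ gives a diagram $\mathsf{leq}$ denoting
$\{(x,y)\mid x\leq y\}$.

\subsection{Graphical Polyhedral Algebra}

A \emph{polyhedron} in $\K^N$ is a set of the form
\[
  \{z\in\K^N \mid f(z)\geq0 \text{ for all } f\in F\},
\]
where $F$ is a finite set of affine functions $\K^N\to\K$, called its
\emph{constraints}. Constant functions are allowed. Since we may always
add the constraint $0$, we take $F$ to be nonempty.

Let $\IHpoly$ be the theory of equations and inclusions between diagrams
given in~\cite{gpa}, which is reproduced as the first four blocks
of~\cite[Fig.~1]{gpla}. We never use its axioms individually. We only need
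the following result (see \cite[Corollary~25]{gpa}, recalled
in~\cite[Sect.~2.3]{gpla}).

\begin{theorem}[Bonchi, Di Giorgio, Soboci\'nski]\label{thm:poly}
\begin{enumerate}
\item[(a)] The relations denoted by diagrams $n\to m$ are exactly the
  polyhedra in $\K^{n+m}$.
\item[(b)] For diagrams $d,c\colon n\to m$, the inclusion $d\subseteq c$
  is derivable in $\IHpoly$ if and only if $\sem{d}\subseteq\sem{c}$.
\end{enumerate}
\end{theorem}

\section{The Theory of Piecewise-Linear Relations}\label{sec:pl}

\subsection{Syntax and Semantics}

A \emph{term} $D\colon n\to m$ of GPLA is a nonempty finite set of
diagrams $n\to m$. We write it as $d_1\cup\dots\cup d_k$, and identify a
diagram with the corresponding singleton. Terms are composed member by
member:
\[
  D\poi C=\bigcup_{d\in D,\,c\in C} d\poi c,
  \qquad\qquad
  D\oplus C=\bigcup_{d\in D,\,c\in C} d\oplus c .
\]
Both operations therefore distribute over $\cup$. The semantics of a term
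is $\sem{D}=\bigcup_{d\in D}\sem{d}$.

\subsection{Equational Theory}

Let $\pos:=\mathsf{zero}\poi\mathsf{leq}$ and
$\ngt:=\mathsf{zero}\poi\mathsf{geq}$. These diagrams have type $0\to1$,
and emit any non-negative value and any non-positive value respectively.
The theory $\IHpl$ of~\cite{gpla} consists of the axioms of $\IHpoly$,
with an inclusion $d\subseteq c$ read as the equation $d\cup c=c$,
together with
\begin{equation}\tag{total}\label{eq:total}
  \any \;=\; \pos\cup\ngt .
\end{equation}
We write $\pleq$ for the least equivalence relation on terms that contains
the axioms and is compatible with $\poi$, $\oplus$ and $\cup$. We write
$D\plleq C$ for $D\cup C\pleq C$.

Modulo $\pleq$, the relation $\plleq$ is a partial order with join $\cup$,
and by distributivity $\poi$ and $\oplus$ are monotone for it. Every
derivation in $\IHpoly$ is thus also a derivation in $\IHpl$. The theory
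is sound, by Theorem~\ref{thm:poly}(b) and because the order of $\K$ is
total.

\subsection{Completeness Theorem}

We first check that the theory can cut a diagram along any affine
function. To do so, we expose the value of the function on an extra wire
and apply~\eqref{eq:total} to that wire.

\begin{lemma}[Cutting]\label{lem:cut}
Let $d\colon n\to m$ be a diagram and $h\colon\K^{n+m}\to\K$ an affine
function. There are diagrams $d^+$ and $d^-$ such that
$d\pleq d^+\cup d^-$ and
\[
  \sem{d^+}=\{z\in\sem{d}\mid h(z)\geq0\},\qquad
  \sem{d^-}=\{z\in\sem{d}\mid h(z)\leq0\}.
\]
\end{lemma}

\begin{proof}
The set $\{(t,z)\mid z\in\sem{d},\ t=h(z)\}$ is a polyhedron, so by
Theorem~\ref{thm:poly}(a) it is denoted by a diagram $e\colon 1+n\to m$.
For a term $S\colon0\to1$, put $e[S]:=(S\oplus id_n)\poi e$. This denotes
the set of $z\in\sem{d}$ for which $S$ can emit $h(z)$. Hence
$d^+:=e[\pos]$ and $d^-:=e[\ngt]$ have the required semantics, and
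$\sem{e[\any]}=\sem{d}$. Using Theorem~\ref{thm:poly}(b),
then~\eqref{eq:total}, then distributivity, we get
\[
  d\;\pleq\; e[\any]\;\pleq\; e[\pos\cup\ngt]\;=\;d^+\cup d^- ,
\]
as required. \qed
\end{proof}

\begin{theorem}[Completeness]\label{thm:main}
For all terms $D,C\colon n\to m$, if $\sem{D}\subseteq\sem{C}$ then
$D\plleq C$. In particular, if $\sem{D}=\sem{C}$ then $D\pleq C$.
\end{theorem}

\begin{proof}
Write $C=c_1\cup\dots\cup c_r$. By Theorem~\ref{thm:poly}(a), each
$\sem{c_j}$ is defined by a nonempty finite set $F_j$ of constraints. Let
$F=F_1\cup\dots\cup F_r$.

Take the pairs $f,g\in F$ one after another, and each time use
Lemma~\ref{lem:cut} to cut every diagram of the current union along $f-g$,
starting from $D$. Cutting only shrinks the pieces, so we end with a term
$D'\pleq D$ in which every diagram $d$ satisfies $\sem{d}\subseteq\sem{D}$
and
\[
  \text{for all } f,g\in F,\quad
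  f\leq g \text{ throughout } \sem{d}
  \quad\text{or}\quad
  g\leq f \text{ throughout } \sem{d}.
\]

Fix $d\in D'$. Pointwise comparison on $\sem{d}$ is then a total preorder
on the finite set $F$. For each $j$ let $f_j$ be a least element of $F_j$,
and let $f_k$ be a greatest element among $f_1,\dots,f_r$.

We claim that $\sem{d}\subseteq\sem{c_k}$. Indeed, any $z\in\sem{d}$ lies
in $\sem{C}$, hence in some $\sem{c_j}$. For every $f\in F_k$ we therefore
have
\[
  f(z)\;\geq\; f_k(z)\;\geq\; f_j(z)\;\geq\;0 ,
\]
which says that $z\in\sem{c_k}$.

By Theorem~\ref{thm:poly}(b), $d\plleq c_k\plleq C$. This holds for every
$d\in D'$, so $D\pleq D'\plleq C$. \qed
\end{proof}

\begin{remark}[Degenerate cases]
The proof applies as written to empty or lower-dimensional pieces, to
constant or redundant constraints, and to any $n$ and $m$. On an empty
piece, for example, all constraints are tied and any $k$ will do.
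\end{remark}

\begin{remark}[What is imported]
Theorem~\ref{thm:poly} does not contain the difficulty posed by unions.
Write $D\preceq C$ if every $d\in D$ satisfies $\sem{d}\subseteq\sem{c}$
for some $c\in C$. This is a preorder compatible with $\poi$, $\oplus$ and
$\cup$, and it holds in both directions between the two sides of each
axiom of $\IHpoly$. So any inclusion derivable without~\eqref{eq:total}
holds member by member, which already excludes~\eqref{eq:example}.

The proof in~\cite{gpla} rests on the same theorem. It invokes part~(b)
for empty pieces, and also imports the syntactic normal form
of~\cite[Theorem~14]{gpa}. We invoke part~(b) for all pieces and do not
refer to that normal form.
\end{remark}

\begin{remark}[Signs and comparisons]
Our choice of $c_k$ uses neither the convexity of $\sem{d}$ nor the fact
that the constraints are affine. It works for any functions from a set to
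$\K$. This is not true of cutting by signs. The set $P=\{-1,1\}$ is
covered by $\{f\geq0\}$ and $\{g\geq0\}$ for $f(x)=-(x-1)^2$ and
$g(x)=-(x+1)^2$. Both functions are non-positive on all of $P$, so $P$
survives as a piece after both sign cuts, yet it lies in neither member.
A single cut along $f-g=4x$ separates its two points.

The price of the simpler argument is a number of cutting hyperplanes that
is quadratic in $|F|$. We make no claim that the resulting derivations are
shorter than those of~\cite{gpla}.
\end{remark}

\end{document}
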